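\documentclass[12pt,letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathcal U}

\begin{document}

\title{Pinched lambda lengths, flips and nested polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parlier and \v Sari\'c described the circle maps with pinched lambda lengths in two ways, by shears and by simultaneous flips of the Farey triangulation. We give short, self-contained proofs of both descriptions. The flip theorem follows from the Ptolemy relation and one sequence of nested polygons, without the theorem of Fossas and Parlier on which it previously relied. An example shows that in this theorem the lambda lengths must be measured with the standard horocycles.
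\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $h$ of the circle $\hat\R=\partial\HH$ carries the Farey triangulation $\F$ to another ideal triangulation $h(\F)$ of the hyperbolic plane, and the regularity of $h$ is reflected in the geometry of $h(\F)$. The map is of \emph{Penner--Sullivan type} if, for some choice of horocycles at the vertices, the lambda lengths of $h(\F)$ are pinched between two positive constants (definitions are in Section~\ref{sec:prelim}). Penner and Sullivan \cite{Penner93} proved that such maps are quasisymmetric.

Parlier and \v Sari\'c \cite{PS} obtained two characterizations of pinching, and our purpose is to prove them simply. The first is Theorem 1.1 of \cite{PS}, which we state in the stronger form of their Theorem 3.1.

\begin{theorem}\label{thm:A}
Let $h$ be an orientation preserving homeomorphism of $\hat\R$ with shear function $s$. Then $h$ is of Penner--Sullivan type if and only if there is a constant $M$ such that
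\begin{equation}\label{eq:sums}
\Big|\sum_{j=n}^m s(E_j)\Big|\le M
\end{equation}
for every fan $(E_j)_{j\in\Z}$ of $\F$ and all integers $n<m$.
\end{theorem}

The original proof of this theorem is already short. Ours uses the same idea and only reduces it to two identities. The substantial simplification concerns the second characterization.

For two triangulations $\cS$ and $\T$, let $d(\cS,\T)$ be the least number of simultaneous flips that turn one into the other. Let $K(\cS,\T)$ be the supremum of the number of times an edge of either one crosses the other. Both may be infinite.

\begin{theorem}\label{thm:B}
For a homeomorphism $h$ of $\hat\R$ with $h(\hat\Q)=\hat\Q$, the following are equivalent:
\begin{enumerate}
\item[(a)] $h(\F)$ has pinched lambda lengths for the standard decoration of $\hat\Q$;
\item[(b)] $K(\F,h(\F))<\infty$;
\item[(c)] $d(\F,h(\F))<\infty$.
\end{enumerate}
In particular, {\rm(c)} implies that $h$ is of Penner--Sullivan type.
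\end{theorem}

This is Theorem 1.2 of \cite{PS} with one necessary correction. As printed, that theorem has ``Penner--Sullivan type'' in place of (a), and so allows any decoration, whereas its proof assumes the standard one \cite[Theorem 4.4]{PS}. With an arbitrary decoration the implication to (c) is false, as Example~\ref{ex} shows.

The proof of (a)$\Rightarrow$(c) in \cite{PS}, the only one we know of, has two stages. The first bounds intersection numbers by controlling how deeply edges enter horodisks, retracting the horocycles, and estimating lengths in the truncated plane. The second quotes the main theorem of Fossas and Parlier \cite{FP}. That theorem in turn uses Brooks' theorem to color the edges with $2\cdot3^K-1$ colors, applies a combing projection for each color, and bounds the cost of each projection by a result of \cite{DP19}.

We replace the first stage by a count of solutions to the Ptolemy relation, and the second by the construction of a single intermediate triangulation. The construction needs geodesics to separate, so unlike \cite{FP} it does not cover general surfaces. In the plane it gives more.

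\begin{theorem}\label{thm:C}
If $\cS$ and $\T$ are triangulations of $\HH$ with $K=K(\cS,\T)<\infty$, then $d(\cS,\T)\le 4K(K+2)$.
\end{theorem}

The bound in \cite{FP} is $K^2(2\cdot 3^K-1)$. If a known estimate for finite polygons is inserted in our proof, the bound improves further to the optimal order $\log K$ (Corollary~\ref{cor:log}). Apart from that corollary, we use only elementary hyperbolic geometry.

The formulas for lambda lengths below are Penner's \cite{Penner12}, and the implication (c)$\Rightarrow$(a) is proved as in \cite{PS}. Flipping a polygon to a fan is classical, see \cite{STT}. Our construction interleaves two exhaustions, a familiar device which is used, for instance, to write a permutation of $\mathbb N$ as a product of two permutations that each preserve the blocks of a partition into finite intervals. We have not seen it applied to flips.

\section{Lambda lengths, shears and an example}\label{sec:prelim}

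We work in the upper half-plane. A \emph{triangulation} is a locally finite set of disjoint geodesics, its edges, that cut $\HH$ into ideal triangles. A \emph{polygon} is an ideal polygon with finitely many sides, regarded as a closed subset of $\HH$. The Farey triangulation $\F$ has vertex set $\hat\Q=\Q\cup\{\frac10\}$, and joins the reduced fractions $\frac ab$ and $\frac cd$ when $|ad-bc|=1$.

To a nonzero vector $\pm(a,b)\in\R^2$ we associate the horocycle based at $a/b$ with Euclidean diameter $1/b^2$, or with height $a^2$ if $b=0$. This bijection commutes with the action of $\mathrm{SL}_2(\R)$. A \emph{decoration} of a triangulation is a choice of a horocycle, or equivalently of a vector $\pm v_x$, at each vertex $x$. If $\delta$ is the signed distance between the horocycles at $x$ and $y$, the \emph{lambda length} of the geodesic $xy$ is
\[
\lambda_{xy}=e^{\delta/2}=|\det(v_x,v_y)|.
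\]
In a triangle $xyz$, let $\alpha_x$ be the length of the arc of the horocycle at $x$ between the sides $xy$ and $xz$. Then
\begin{equation}\label{eq:arc}
\alpha_x=\frac{\lambda_{yz}}{\lambda_{xy}\lambda_{xz}},
\qquad\text{and hence}\qquad
\lambda_{xy}=(\alpha_x\alpha_y)^{-1/2}.
\end{equation}
The determinant formula and the formula for $\alpha_x$ are checked by taking $v_x=(1,0)$, in which case $\alpha_x=|y-z|$. If the geodesics $pq$ and $xy$ cross, the arc at $p$ in $pxy$ is the sum of those in $pxq$ and $pqy$. By \eqref{eq:arc}, this is the Ptolemy relation
\begin{equation}\label{eq:ptolemy}
\lambda_{pq}\lambda_{xy}=\lambda_{px}\lambda_{qy}+\lambda_{py}\lambda_{qx}.
\end{equation}

A decorated triangulation is \emph{pinched} if the lambda lengths of its edges all lie in $[1/L,L]$ for some $L\ge1$. The \emph{standard decoration} of $\hat\Q$ assigns the vector $(a,b)$ to the reduced fraction $a/b$. All its lambda lengths are positive integers, and those of the Farey edges equal $1$.

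The \emph{fan} of $\F$ at $p\in\hat\Q$ is the sequence $(E_j)_{j\in\Z}$ of edges ending at $p$, in their order along a horocycle. Given an orientation preserving homeomorphism $h$, the \emph{shear} $s(E)$ of $E\in\F$ is the signed distance between the points where the inscribed circles of the two adjacent triangles of $h(\F)$ touch $h(E)$. Fix any horocycle at $h(p)$, and let $\alpha_j$ be the length of its arc between $h(E_j)$ and $h(E_{j+1})$. The inscribed circle of a triangle $xy\infty$ touches the vertical sides at height $|x-y|$. Moving $h(p)$ to $\infty$ therefore gives, with the usual sign convention,
\begin{equation}\label{eq:shear}
s(E_j)=\log\alpha_j-\log\alpha_{j-1}.
\end{equation}

The next example explains why Theorem~\ref{thm:B} specifies the decoration.

\begin{example}\label{ex}
Let $h$ fix $\infty$ and every $x\le1$, send each integer $n\ge2$ to $n+\frac1n$, and be affine between consecutive integers. The affine pieces have rational coefficients and slopes in $[\frac12,2]$, so $h$ is a homeomorphism with $h(\hat\Q)=\hat\Q$.

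Decorate $h(\F)$ with the vector $(1,0)$ at $\infty$ and the vector $(b\,h(a/b),\,b)$ at $h(a/b)$, where $a/b$ is reduced. The edges ending at $\infty$ have lambda length $1$. The image of any other Farey edge, with endpoints $x=a/b$ and $y=c/d$, has lambda length
\[
|bd|\,|h(x)-h(y)|=\frac{|h(x)-h(y)|}{|x-y|}\in[\tfrac12,2].
\]
Thus $h$ is of Penner--Sullivan type. However, the edge of $h(\F)$ from $\infty$ to $n+\frac1n$ has standard lambda length $n$. By Proposition~\ref{prop:easy} below, $d(\F,h(\F))=\infty$.
\end{example}

\section{Shears and pinched lambda lengths}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:shear}, the sum in \eqref{eq:sums} equals $\log(\alpha_m/\alpha_{n-1})$ for every decoration. If the lambda lengths lie in $[1/L,L]$, then all arcs lie in $[L^{-3},L^3]$ by \eqref{eq:arc}, so \eqref{eq:sums} holds with $M=6\log L$.

Conversely, assume \eqref{eq:sums}. A single shear is a difference of two such sums, so the sums with $n\le m$ are all bounded by $2M$. At each vertex choose the horocycle with $\alpha_0=1$. Then every arc lies in $[e^{-2M},e^{2M}]$, and by \eqref{eq:arc} so does the lambda length of every edge.
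\end{proof}

\section{Flips, crossings and nested polygons}

Choose in a triangulation any collection of quadrilaterals, each made of two adjacent triangles, with no triangle used twice. A (simultaneous) \emph{flip} replaces the diagonal of every chosen quadrilateral by its other diagonal. We prove the implications (c)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c) of Theorem~\ref{thm:B} in this order. Throughout the section, lambda lengths refer to the standard decoration.

\subsection{Two uses of the Ptolemy relation}

\begin{proposition}\label{prop:easy}
If $d(\F,\T)<\infty$, then $\T$ is pinched for the standard decoration.
\end{proposition}

\begin{proof}
Flips do not change the vertex set, so all lambda lengths are at least $1$. If those of the edges are at most $L$ before a flip, they are at most $2L^2$ after it, by \eqref{eq:ptolemy}.
\end{proof}

\begin{proposition}\label{prop:count}
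If $\T$ has vertex set $\hat\Q$ and its edges have lambda length at most $L$, then $K(\F,\T)\le L^4$.
\end{proposition}

\begin{proof}
Fix an oriented edge $pq$ of either triangulation. Let $xy$ be an edge of the other that crosses it, with $x$ on the left. One of these two edges is a Farey edge, so \eqref{eq:ptolemy} gives
\[
\lambda_{px}\lambda_{qy}+\lambda_{py}\lambda_{qx}\le L.
\]
There are at most $L^4$ possibilities for the four positive integers on the left, and they determine $x$ and $y$. Indeed, $z\mapsto\det(v_p,v_z)/\det(v_q,v_z)$ is a M\"obius map sending $p$ to $0$ and $q$ to $\infty$, so its absolute value $\lambda_{pz}/\lambda_{qz}$ is injective on each side of $pq$.
\end{proof}

\subsection{From crossings to flips}

Flips are easy to find when two triangulations differ only inside polygons of bounded size.

\begin{definition}
Two triangulations are \emph{$N$-close} if some set of their common edges cuts $\HH$ into polygons with at most $N$ sides each.
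\end{definition}

\begin{lemma}\label{lem:close}
Triangulations that are $N$-close are at most $2(N-3)$ flips apart.
\end{lemma}

\begin{proof}
Fix a vertex $v$ of a triangulated polygon with at most $N$ sides. Unless all diagonals end at $v$, some triangle at $v$ has a diagonal as its opposite side, and flipping that diagonal raises the degree of $v$. So at most $N-3$ flips make all diagonals end at $v$, and any two triangulations of the polygon are at most $2(N-3)$ flips apart. Do this in all the polygons at once.
\end{proof}

The following is the main step.

\begin{proposition}\label{prop:nested}
Suppose that $1\le K=K(\cS,\T)<\infty$, and put $N=(K+1)^2+2$. Then some triangulation $\U$ is $N$-close to both $\cS$ and $\T$.
\end{proposition}

\begin{proof}
Let $e$ be an edge of one of the two triangulations, and consider the triangles of the other that meet $e$. If $e$ is a common edge, there are two of them. Otherwise $e$ crosses $k$ edges, with $1\le k\le K$, and runs from vertex to vertex through a chain of $k+1$ triangles. In both cases the triangles form a polygon with at most $K+3$ sides, of which $e$ is a diagonal. Call the two parts into which $e$ cuts this polygon the \emph{caps} on $e$. Each cap has at least two sides other than $e$, and hence at most $K+1$. These \emph{outer sides} are edges of the other triangulation.

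Let $P_0$ be a triangle of $\cS$. Form $P_{j+1}$ from $P_j$ by attaching to every side the cap that lies outside $P_j$. Here the sides of $P_j$ are regarded as edges of $\cS$ for even $j$ and of $\T$ for odd $j$. The attached caps lie in disjoint half-planes, so we obtain polygons
\[
P_0\subset P_1\subset P_2\subset\cdots,
\]
each in the interior of the next, whose sides belong alternately to $\cS$ and to $\T$. In particular $P_{2j+2}$ is a union of triangles of $\cS$, among which are all those adjacent to $P_{2j}$. It follows that every compact subset of $\HH$ lies in some $P_j$. By triangulating each attached cap in any way, we thus get a triangulation $\U$ that contains the sides of all the $P_j$.

Each piece of the region between $P_j$ and $P_{j+2}$ consists of one cap together with a cap on each of its outer sides. It is therefore a polygon with at most $1+(K+1)^2\le N$ sides. Moreover, $P_0$ and $P_1$ have at most $3(K+1)\le N$ sides. So the sides of $P_0,P_2,P_4,\dots$ show that $\U$ is $N$-close to $\cS$, and the sides of $P_1,P_3,P_5,\dots$ show that $\U$ is $N$-close to $\T$.
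\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:C} and~\ref{thm:B}]
If $K=0$, then $\cS=\T$. Otherwise Proposition~\ref{prop:nested} and Lemma~\ref{lem:close} give
\[
d(\cS,\T)\le d(\cS,\U)+d(\U,\T)\le4(N-3)=4K(K+2).
\]
This proves Theorem~\ref{thm:C}, and with it (b)$\Rightarrow$(c) in Theorem~\ref{thm:B}. The implications (c)$\Rightarrow$(a) and (a)$\Rightarrow$(b) are Propositions~\ref{prop:easy} and~\ref{prop:count} for $\T=h(\F)$.
\end{proof}

\subsection{The size of the flip distance}

This subsection is not needed for the theorems above. There is a constant $C_0$ such that any two triangulations of a convex $n$-gon are at most $C_0\log n$ simultaneous flips apart (\cite{GHNPU}; see also \cite{BCGMW} and \cite[Section 2]{DP18}). Together with Proposition~\ref{prop:nested}, this determines $d$ up to a constant factor.

\begin{corollary}\label{cor:log}
There is an absolute constant $C$ such that any two triangulations of $\HH$ with $K=K(\cS,\T)<\infty$ satisfy
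\[
\log_2(K+1)\le d(\cS,\T)\le C\log(K+1).
\]
\end{corollary}

\begin{proof}
We may assume $K\ge1$. Using the quoted bound in place of Lemma~\ref{lem:close} gives $d(\cS,\T)\le2C_0\log((K+1)^2+2)$.

The argument for the lower bound is known, see \cite{FP,FFG}. Suppose that a geodesic crosses $k$ edges before a flip. The unflipped edges cut it into at most $k+1$ pieces, each of which crosses at most one new edge. So it crosses at most $2k+1$ edges afterwards. Starting from an edge of $\cS$ or of $\T$, we get $K+1\le2^{d(\cS,\T)}$.
\end{proof}

\section{The group property}

In \cite[Definition 5.3]{PS}, the universal modular group $\mathcal M(\HH)$ is defined as the set of homeomorphisms that preserve $\hat\Q$ and satisfy condition (b) of Theorem~\ref{thm:B}. With this definition we recover \cite[Theorem 1.3]{PS}.

\begin{corollary}
The set $\mathcal M(\HH)$ is closed under composition and inversion.
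\end{corollary}

\begin{proof}
We use condition (c). Homeomorphisms of $\hat\R$ take flips to flips, so they preserve $d$. Hence $d(\F,h^{-1}(\F))=d(h(\F),\F)$ and
\[
d(\F,gh(\F))\le d(\F,g(\F))+d(g(\F),gh(\F))=d(\F,g(\F))+d(\F,h(\F)).\qedhere
\]
\end{proof}

\end{document}
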